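\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,text={450pt,650pt},centering]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem}{Theorem}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{\mathbb{R}}
\def\DD{\mathbb{D}}
\def\ul{\mathrm{ul}}
\def\eps{\varepsilon}
\def\tq{\tilde q}
\def\av#1{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\title{Dressing and sharp well-posedness for the focusing AKNS hierarchy
with nonvanishing boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use the dressing method to solve the focusing AKNS hierarchy with
nonvanishing boundary values and general initial data. Every positive flow is
globally well posed in the Zhidkov space $Z^s$ for all $s>-1/2$, and this range
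is sharp for every nonlinear flow. No smallness or spectral condition is
imposed. The two boundary values are arbitrary, and their evolution is found in
closed form.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The dressing method reduces an integrable hierarchy to a factorization problem
in a loop group \cite{sw,tu}. All the times enter through one abelian factor,
so a single construction serves every equation of the hierarchy. For the
Ablowitz-Kaup-Newell-Segur (AKNS) hierarchy \cite{zs,akns}, the second flow is
the nonlinear Schr\"odinger (NLS) equation and the third is the complex
modified Korteweg-de Vries (mKdV) equation.

Gomes, Fran\c ca and Zimerman \cite{gfz} adapted the method to a constant
nonzero vacuum of this hierarchy. They deformed the vertex operators and
computed the solutions with one and two vertices. Multi-soliton constructions
on constant backgrounds for related hierarchies are given in
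\cite{nakayashiki,adans}. Such solutions form finite-dimensional families, and
one would like to start instead from an arbitrary profile with the given
boundary values. This calls for a reality condition, since the tau functions of
general complex solutions have zeros. We take the focusing one. Its vacuum is
modulationally unstable, and the conserved quantities do not control the
distance to it.

For the focusing NLS equation, inverse scattering treats sufficiently localized
perturbations of the background \cite{bk,bm}, and Mu\~noz \cite{munoz} proved
local well-posedness in $1+H^s$ for $s>1/2$. Athanassoulis \cite{ath} recently
proved global well-posedness in the Zhidkov space $Z^1$ of bounded functions
with derivative in $L^2$. Kotani, Wang, Xu and Zhang \cite{kwxz} constructed
the flows of order at most $n$, for both signs, on a class containing
$W^{2n+1,\infty}$, and proved global well-posedness of NLS in the modulation
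space $M^5_{\infty,1}$. In the defocusing case with boundary values of equal
modulus, Koch and Liao \cite{kl} reached $s\ge0$ for NLS, and Liao and Wegner
\cite{lw} treated the $n$-th flow in weighted spaces with $s\ge(5n-1)/2$. For
vanishing boundary values, Harrop-Griffiths, Killip and Vi\c san \cite{hgkv}
obtained the sharp range $s>-1/2$ for NLS and mKdV.

Here we prove that \emph{every positive flow of the focusing hierarchy is
globally well posed in $Z^s$ for every $s>-1/2$, and that no nonlinear flow is
well posed for $s\le-1/2$}. The space $Z^s$ consists of the fields with bounded
low frequency part and derivative in $H^{s-1}$. It contains all $H^s$
perturbations of constants and of smooth steps between any two complex values,
as well as fields with no limit at infinity. As in \cite{hgkv}, well-posedness
means that the flow of smooth solutions exists and has a unique continuous
extension. For NLS this lowers the regularity in \cite{ath} from $s=1$ to the
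optimal threshold. For the flows beyond mKdV we know of no earlier global
well-posedness theorem in these spaces, at any regularity.

The proof rests on a maximum principle for the dressing factorization, which
bounds both factors in terms of the initial field. Several other ingredients
adapt known ideas. Approximation by rational flows is the method of commuting
flows of Killip and Vi\c san \cite{kv}; it was applied to KdV on a background
in \cite{laurens} and to the KdV hierarchy in \cite{kkl}. Factorizations built
on Weyl functions are used in \cite{kwxz}, and the spectrum of the vacuum is
enclosed in a disc in \cite{bm}. Our conserved densities are modelled on
\cite{kt,kvz}, and the combination of adiabatic diagonalization with
subharmonicity follows work on Jacobi matrices such as \cite{denisov}.

Section~\ref{sec:spaces} collects facts about the linear system.
Section~\ref{sec:dressing} develops the dressing method without reference to a
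particular flow. The hierarchy is introduced in section~\ref{sec:akns} and its
conserved densities in section~\ref{sec:densities}. The theorem is stated in
full and proved in section~\ref{sec:solutions}.

\section{Function spaces and the linear system}
\label{sec:spaces}

Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on
$[-1,1]$. Let $D=-i\partial_x$ and $S_\kappa=\chi(D/\kappa)$. We always split a
complex field $q$ on $\R$ as $q=p+h$ with $p=S_1q$. The Zhidkov space $Z^s$ has
the norm
\be
\|q\|_{Z^s}=\|p\|_\infty+[q]_s,\qquad [q]_s=\|q_x\|_{H^{s-1}},
\ee
and $Z^\infty=\bigcap_sZ^s$ is dense in it. Since $h\in H^s$, the boundary
values of $q$ are by definition the limits of $p$ at $\pm\infty$, when these
exist. For $s>1/2$ they are the ordinary limits of $q$.

Given $s>-1/2$, we fix exponents
\be
-\tfrac12<\sigma<\tau<\min(s,0),\qquad
\gamma=\sigma+\tfrac12,\qquad\beta=\tau+\tfrac12 .
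\ee
The uniformly local space $H^r_\ul$ has the norm
$\|f\|_{r,\ul}=\sup_x\|\chi(\cdot-x)f\|_{H^r}$. We abbreviate
$\|q\|_*=\|q\|_{\sigma,\ul}$ and $N=[q]_\sigma$, and $A$ denotes a bound for
$|p|$. In this section the constants $C$ and $y_0$ depend on $q$ only through a
bound for $\|q\|_*$. In particular they do not depend on $N$.

The following product rules are standard for $\sigma+1>1/2>|\sigma|$. The space
$H^{\sigma+1}_\ul$ is an algebra of bounded functions, and its elements
multiply $H^\sigma$, $H^\sigma_\ul$ and $H^{\sigma+1}$. The product maps
$H^\sigma_\ul\times H^{\sigma+1}$ into $H^\sigma$, and
$\|f^2\|_{H^{\sigma+1}}\le C\|f\|_\infty\|f\|_{H^{\sigma+1}}$. Indicator
functions of intervals multiply $H^{-\sigma}$ with a uniform bound. Also, the
rescaled field $q^{(y)}(x)=y^{-1}q(x/y)$ obeys
\be\label{scaling}
\|q^{(y)}\|_*\le Cy^{-\gamma}\|q\|_*\quad(y\ge1),\qquad
\|q^{(1/2)}\|_*\le C\|q\|_*,
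\ee
with $C$ independent of $q$.

The focusing linear system is
\be\label{linear}
\Psi_x=U\Psi,\qquad U=-iz\sigma_3+Q,\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}.
\ee
It is the system of \cite{gfz} with spectral parameter $iz$ and fields
$(-q,\bar q)$. By \eqref{scaling} and the product rules, its Picard series
converges in $H^{\sigma+1}$ on short intervals. This defines the transfer
matrix $\Phi(x,x';z)$, which is entire in $z$, has determinant one and is
unitary for real $z$. Since $Q^*=-Q$, its operator norm satisfies
$|\Phi|\le e^{|\im z||x-x'|}$.

The line spanned by $(m,1)^T$ is carried along by \eqref{linear} when
\be\label{riccati}
m_x=-2izm+q+\bar qm^2 .
\ee
Let $z$ lie in a compact subset of the upper half plane. For small $\|q\|_*$,
the map $m\mapsto(\partial_x+2iz)^{-1}(q+\bar qm^2)$ contracts a small ball of
$H^{\sigma+1}_\ul$. The rule $m(x,z;q)=m(yx,z/y;q^{(y)})$ then defines $m$ for
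any $q\in H^\sigma_\ul$, in any closed sector of the upper half plane, for
$|z|\ge y_0$. Here $y_0$ also depends on the sector. The function $m$ is
holomorphic in $z$, and $|m|\le C|z|^{-\gamma}\le1/2$. A solution on this line
satisfies
\be\label{decay}
\partial_x\log|\Psi|=-\im z\;\frac{1-|m|^2}{1+|m|^2},
\ee
so the line consists of the solutions that decay at $+\infty$. Replacing $q(x)$
by $\bar q(-x)$ and exchanging the components gives the line $(1,m_-)^T$ of
solutions that decay at $-\infty$. These are the two \emph{Weyl lines}, and all
estimates for $m$ hold for $m_-$.

Suppose $q$ lies in a bounded subset of $C_b^\infty$, the smooth functions that
are bounded with all derivatives. Differentiating the integral equation gives
$\partial_x^km=O(1/z)$. Iteration of $m=(q+\bar qm^2-m_x)/2iz$ then yields a
uniform asymptotic expansion of $m$ in powers of $1/z$, valid in $C_b^\infty$.

For the constant vacuum with value $p$, the Weyl lines are given by
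\be\label{vac}
m^0=\frac{-ip}{\lambda+z},\qquad m^0_-=\frac{-i\bar p}{\lambda+z},\qquad
\lambda=z\sqrt{1+|p|^2/z^2}.
\ee
We use these formulas pointwise, with $p=p(x)$. At $z=iy$ we have
$\lambda=i\nu$ with $\nu=\sqrt{y^2-|p|^2}$, and $\mu=m-m^0$ satisfies
\be\label{mu}
(\partial_x-2y)\mu=h+\bar hm^2-m^0_x+\bar p\,(m+m^0)\mu .
\ee
After rescaling to $y=1$ the last term is a small perturbation, both in
$H^{\sigma+1}$ and in $H^{\sigma+1}_\ul$. Solving and scaling back gives
$\|\av{D/y}^{\sigma+1}\mu\|_2\le Cy^{-1-\sigma}N$. Hence
\be\label{mubound}
\|\mu\|_2\le Cy^{-1-\sigma}N,\qquad\|\mu\|_{H^{\sigma+1}}\le CN
\qquad(y\ge y_0).
\ee
The same argument, applied to the difference of two equations \eqref{riccati},
gives
\be\label{diff}
\bigl\|m(q_1)-m(q_2)+(2y-\partial_x)^{-1}(q_1-q_2)\bigr\|_2
\le Cy^{-1-2\gamma}\bigl\|\av{D/y}^\sigma(q_1-q_2)\bigr\|_2 .
\ee

The function $\mu$ need not be integrable. For symmetric densities, however,
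the terms linear in $\mu$ can be integrated by parts.

\begin{lemma}\label{lem:average}
Let $g(p,m)$ be real and smooth for $|p|\le A$, $|m|\le1/2$. Assume that it is
invariant under $(p,m)\mapsto(e^{i\alpha}p,e^{i\alpha}m)$ and under complex
conjugation. Put $g_1(p)=\nabla_mg(p,m^0)\in\mathbb C$. Then for $z=iy$,
$y\ge y_0$, and every bounded interval $I$,
\[
\Bigl|\int_I\bigl(g(p,m)-g(p,m^0)\bigr)dx\Bigr|
\le C\bigl(y^{-2-2\sigma}\|\nabla^2_mg\|_\infty+y^{-1}\|g_1\|_{C^1}\bigr)(1+N^2).
\]
\end{lemma}

\begin{proof}
By Taylor's formula and \eqref{mubound}, only $\int_I\re(\bar g_1\mu)$ has to
be estimated. Since $y+\bar pm^0=\nu$, equation \eqref{mu} reads
\[
2\nu\mu=m^0_x+\bigl\{\mu_x-h-\bar h(m^0)^2\bigr\}
-\bigl\{\bar h\mu(2m^0+\mu)+\bar p\mu^2\bigr\}.
\]
By symmetry, $g_1$ and $m^0$ equal $p$ times real functions of $|p|$. Thus
$\re(\bar g_1m^0_x)/\nu$ is the derivative of a function of $|p|$, and
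contributes only boundary terms. Both $\mu$ and $\partial_x^{-1}h$ are bounded
and have $L^2$ norm $O(N)$. So the first bracket is handled by one integration
by parts, using $\|p_x\|_2\le CN$. The second bracket contributes
$O(y^{-1}\|g_1\|_{C^1}N^2)$, by \eqref{mubound} and the product rules.
\end{proof}

\section{Dressing method}
\label{sec:dressing}

The dressing matrix has its columns on the Weyl lines. We do not try to locate
the zeros of its determinant. We ask only for upper bounds on the columns
outside a disc, and for a lower bound on the determinant along the imaginary
axis.

\subsection{Frames and factorization}

For $R\ge1$ let $\DD_R=\{\im z>0,\ |z|>R\}$. The harmonic measure of its
semicircular boundary is
\be
\omega(z)=\frac2\pi\arg\frac{z-R}{z+R}\le\frac{2R}{|z|}.
\ee
A \emph{frame of size $(R,K)$} for $q\in H^\sigma_\ul$ assigns to each $x$ a
matrix $\Theta(x,z)$, holomorphic in $\DD_R$, whose columns $\psi_-,\psi_+$
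satisfy:
\begin{itemize}
\item[(F1)] for large $y$, the vectors $\psi_-(x,iy)$ and $\psi_+(x,iy)$ are
multiples of $(1,m_-)^T$ and $(m,1)^T$, and $\Theta(x,iy)\to1$ as $y\to\infty$;
\item[(F2)] $\log|\psi_\pm|\le K\omega$ in $\DD_R$;
\item[(F3)] $\log|\det\Theta(x,iy)|\ge-Ky^{-2\beta}$ for $y\ge2R$.
\end{itemize}
No regularity in $x$ is required. In this subsection $C$ depends only on $R$
and $K$.

Conditions (F2) and (F3) give $\log|\psi_\pm(iy)|\ge-Cy^{-2\beta}$, while
$\log|\psi_\pm|\le C/y$ on the disc $|z-iy|<y/2$. By Parseval's identity for
the Taylor series, $\psi_\pm$ varies by $O(y^{-\beta})$ on the disc of half
that radius. Summing along a geometric sequence of values of $y$, we see that
(F2) and (F3) alone force $\Theta(iy)$ to converge. With (F1) we obtain
\be\label{rate}
|\Theta(x,iy)-1|\le Cy^{-\beta}\qquad(y\ge2R).
\ee

\begin{lemma}\label{lem:local}
If $q\in H^\sigma_\ul$ has a frame of size $(R,K)$, then $\|q\|_*\le B$ for a
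number $B=B(R,K)$.
\end{lemma}

\begin{proof}
The function $f(z)=e^{-iz}\Phi(x+1,x;z)\psi_+(x,z)$ satisfies
$\log|f|\le2\im z+K\omega$. By \eqref{decay}, for large $y$,
\be\label{fiy}
\log|f(iy)|=\log|\psi_+(x,iy)|+2y\int_x^{x+1}\frac{|m|^2}{1+|m|^2},
\ee
which is $o(y)$. The Phragm\'en-Lindel\"of principle in the two quadrants shows
that $e^{i\eps z}f$ is bounded for every $\eps>0$. The maximum principle then
gives $\log|f|\le(K+2R)\omega$.

Let $\delta_0$ be small, and suppose $y_1\ge2R$ and
$\|q^{(y_1)}\|_*\le\delta_0$. Then $m$ is defined near the half axis
$y\ge y_1$, and \eqref{fiy} holds there because $\psi_+$ stays on the Weyl line
by analytic continuation. Therefore
\be\label{mloc}
\|m(iy)\|_{0,\ul}\le Cy^{-1-\tau}\qquad(y\ge y_1).
\ee

Next consider any field with $\|q\|_*\le\delta_0$, and let $y\ge1$. By
\eqref{scaling}, multiplication by $m(iy)^2$ has bound
$O(y^{-2\gamma}\|q\|_*^2)$ for the norm $\|\av{D/y}^\sigma\cdot\|_2$. Apply
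$S_y$ to \eqref{riccati}, and cut $q$ into pieces of unit length in the cubic
term. As the kernel of $S_y$ decays rapidly, we get
\[
\|S_yq\|_{0,\ul}\le C'y\|m(iy)\|_{0,\ul}+C'y^{-\sigma-2\gamma}\|q\|_*^3,
\]
where $C'$ depends only on the exponents. Multiply by $y^\sigma$ and sum over
$y=1,2,4,\dots$. The left side then controls $\|q\|_*$, and the cubic term is
absorbed if $\delta_0$ is small. Since $\tau>\sigma$, this leaves
$\|q\|_*\le C'\sup_{y\ge1}y^{1+\tau}\|m(iy)\|_{0,\ul}$.

We use this for $q^{(y_1)}$ and insert \eqref{mloc}. The outcome is that
$\|q^{(y_1)}\|_*\le\delta_0$ implies $\|q^{(y_1)}\|_*\le Cy_1^{-\beta}$. By
\eqref{scaling} the hypothesis holds for large $y_1$. It passes from $y_1$ to
$y_1/2$ as long as $y_1$ exceeds a threshold that depends only on $R,K$.
Scaling back from that threshold proves the lemma.
\end{proof}

Let $\Theta$ be a frame for $q$, and let $\tq\in H^\sigma_\ul$. We call
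$(\tq,\tilde\Theta)$ a \emph{dressing of $(q,\Theta)$ with phase $\theta$} if
there is a factorization
\be\label{factor}
\Theta\,e^{i\theta\sigma_3}=F^{-1}\tilde\Theta
\ee
of the following kind. The scalar $\theta(z)$ and the matrix $F(x,z)$ are
holomorphic in the plane, apart from a finite set of nonreal singular points,
and $\theta$ is real on $\R$. Moreover
\be\label{gauge}
\det F=1,\qquad F(x,\bar z)^*F(x,z)=1,\qquad F_x=\tilde UF-FU .
\ee
Finally, for each $x$ the matrix $\tilde\Theta$ is holomorphic and bounded in
$\DD_R$, and satisfies (F1) for $\tq$. Dressings between frames can be composed
and inverted, and their phases add. We write
$|\theta|_\rho=\max_{|z|\le\rho}|\theta|$, and set $|\theta|_\rho=\infty$ if
this disc contains a singular point.

We need a mean value inequality that reaches the real axis. Let
$\mathcal A_\rho=\{\rho<|z|<2\rho,\ \im z>0\}$. If $u\ge0$ is superharmonic in
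$\{\rho/2<|z|<4\rho,\ \im z>0\}$, then
\be\label{mean}
\operatorname*{mean}_{\mathcal A_\rho}u\le C_0\,u(i\rho),
\ee
where $C_0$ denotes absolute constants. To see this, map the larger region
conformally onto the unit disc with $i\rho\mapsto0$, and use the area mean
inequality there. By Schwarz reflection, the derivative of the map has modulus
at least $c/\rho$ on $\mathcal A_\rho$.

\begin{lemma}\label{lem:transport}
Let $\Theta$ have size $(R,K)$ and let $(\tq,\tilde\Theta)$ be a dressing with
phase $\theta$.
\begin{itemize}
\item[(a)] If $|\theta|_{24R}<\infty$, then $\tilde\Theta$ is a frame of size
$\bigl(R,C_0(1+K+|\theta|_{24R})\bigr)$.
\item[(b)] Suppose both frames have size $(R,K)$. For $\rho\ge R$ we have
$\log|F|\le C_0(1+K+|\theta|_{4\rho})$ on $|z|\le\rho$. Given $\Lambda$ and
$\eps$, there is $\delta=\delta(R,K,\Lambda,\eps)>0$ such that
$|\theta|_{1/\delta}\le\delta$ implies $|F-1|\le\eps$ for all $x$ and
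$|z|\le\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $x$. By \eqref{gauge}, $\log|F|$ is nonnegative and even under
$z\mapsto\bar z$. It is subharmonic, so if $|\theta|_{2\rho}<\infty$ the
Poisson inequality gives
\be\label{poisson}
\max_{|z|\le\rho/2}\log|F|\le3\operatorname*{mean}_{\mathcal A_\rho}\log|F| .
\ee
The function $u=2K\omega-\log|\det\Theta|$ is nonnegative and superharmonic in
$\DD_R$, and $u(i\rho)\le3K$ for $\rho\ge2R$.

(a) Put $L=\max_{|z|\le R}\log|F|$ and $L'=|\theta|_{24R}$. On the real axis
$F$ is unitary and $\theta$ is real. Hence the maximum principle gives
$\log|\tilde\psi_\pm|\le(K+L+L')\omega$. From
$F=\tilde\Theta e^{-i\theta\sigma_3}\Theta^{-1}$ we find
\[
\log|F|\le\log2+(L+L')\omega+|\theta|+u\qquad\text{in }\DD_R .
\]
Take $\rho=12R$, so that $\omega\le1/6$ on $\mathcal A_\rho$. Then \eqref{mean}
and \eqref{poisson} give $L\le L/2+C_0(1+K+L')$. This proves (F2), and (F3)
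holds because $\det\tilde\Theta=\det\Theta$.

(b) Now $\log|F|\le\log2+|\theta|+u$, and the first claim follows from
\eqref{mean} and \eqref{poisson}. For $\rho=1/(4\delta)$ the functions
$\zeta\mapsto F(x,\rho\zeta)$ are thus uniformly bounded in the unit disc. By
\eqref{rate} they equal $1+O(\delta^\beta)$ on the segment $[i/4,i/2]$. By
Vitali's theorem they tend to $1$ uniformly on $|\zeta|\le1/2$ as $\delta\to0$.
\end{proof}

\subsection{Nonvanishing boundary condition}

We now construct a frame for a field in a Zhidkov space. For $I=[x_1,x_2]$ let
$\Phi_I=\Phi(x_2,x_1;z)$. The role of the vacuum exponent is played by
\be\label{ell}
\ell_I(z)=\int_I\Bigl(-i\lambda+\frac{i\im(\bar pp_x)}{2\lambda(\lambda+z)}\Bigr)dx .
\ee
It is holomorphic for $|z|>A$, imaginary on the real axis, and equal to
$-iz|I|+O(1/z)$ at infinity. The first term is odd in $z$, the second is even,
and $\re\ell_I(iy)=\int_I\nu$.

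\begin{lemma}\label{lem:growth}
Let $q\in Z^\sigma$. With constants that depend on $q$ only through a bound for
$\|q\|_*$, and not on $I$,
\begin{align}
\log|\Phi_I(z)|&\le\re\ell_I(z)+C_\rho(1+N^2)
&&(2A+1\le|z|\le\rho,\ \im z\ge0),\label{upper}\\
\Bigl|\int_I\Bigl(y\frac{1-|m|^2}{1+|m|^2}-\nu\Bigr)dx\Bigr|
&\le Cy^{-2\gamma}(1+N^2)&&(z=iy,\ y\ge y_0).\label{lower}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{lower} is lemma~\ref{lem:average} for
$g=y(1-|m|^2)/(1+|m|^2)$, since $g(m^0)=\nu$ and $\|g_1\|_{C^1}\le C$.

For \eqref{upper} we first remove $h$ by a unitary gauge. Let
$\mathfrak h(x)=\|\chi(\cdot-x)h\|_{H^\sigma}$, so that $\mathfrak h\le C$ and
$\|\mathfrak h\|_2\le CN$. Form the matrices $H$ and $M$ from $h$ and
$\partial_x^{-1}h$ as $Q$ is formed from $q$. Let $\Phi^h\in SU(2)$ be the
transfer matrix of $h$ at $z=0$. For $|x-x'|\le\eps$, with $\eps$ small in
terms of $\|q\|_*$, the Picard series gives
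\[
\Phi^h(x,x')=1+M(x)-M(x')+O(\mathfrak h(x)^2),\qquad
|\Phi^h-1|\le\min(\tfrac12,C\mathfrak h(x)).
\]
Take a smooth $\phi\ge0$ with support in $(-\eps,\eps)$ and integral one. The
average $G_1(x)=\int\Phi^h(x,x')\phi(x-x')dx'$ is a positive multiple of a
matrix $G(x)\in SU(2)$, and
\[
G=1+M-\phi*M+O(\mathfrak h^2),\qquad
\partial_xG_1=HG_1-\phi_x*M+O(\mathfrak h^2).
\]
Writing $U^0$ for the matrix $U$ of the field $p$, we obtain
$G^{-1}UG-G^{-1}G_x=U^0+W$ with
\be\label{W}
W=[U^0,M-\phi*M]+\phi_x*M+O(\mathfrak h^2),\qquad|W|\le C\mathfrak h .
\ee

Next we diagonalize $U^0$ by
\[
T=\sqrt{\frac{\lambda+z}{2\lambda}}\begin{pmatrix}1&m^0\\m^0_-&1\end{pmatrix},
\qquad T^{-1}U^0T=-i\lambda\sigma_3,\qquad
(T^{-1}T_x)_{11}=-\frac{i\im(\bar pp_x)}{2\lambda(\lambda+z)} .
\]
The system for $T^{-1}G^{-1}\Psi$ has the matrix $-i\lambda\sigma_3+W_1$, where
$W_1=T^{-1}WT-T^{-1}T_x$. This $W_1$ is traceless, holomorphic for $|z|>A$ and
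anti-Hermitian for real $z$. Its Hermitian part $W_2$ therefore satisfies
$|W_2|\le C(\mathfrak h+|p_x|)\im z$ on the region in \eqref{upper}. There we
also have $\im\lambda\ge c\im z$. So the top eigenvalue of
$(\im\lambda)\sigma_3+W_2$ is at most
\[
\im\lambda+\re(W_1)_{11}+\frac{|W_2|^2}{2\im\lambda}
\le\im\lambda+\re(W_1)_{11}+C(\mathfrak h+|p_x|)^2 .
\]
Its integral over $I$ bounds $\log|\Phi_I|$ up to a constant. It remains to
note that $\int_I(T^{-1}WT)_{11}=O(1+N^2)$. This follows from \eqref{W} by
parts, because $M$ is the derivative of a bounded function with $L^2$ norm
$O(N)$.
\end{proof}

\begin{proposition}\label{prop:frame}
Every $q\in Z^s$ has a frame, whose size depends only on a bound for
$\|q\|_{Z^s}$.
\end{proposition}

\begin{proof}
We use section~\ref{sec:spaces} and lemma~\ref{lem:growth} with $\tau,\beta$ in
place of $\sigma,\gamma$. Take $R=\max(y_0,2A+1)$, and for $L>x$ put
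\[
\psi^L(z)=e^{-\ell_{[x,L]}(z)}\,\Phi(x,L;z)\,(0,1)^T .
\]
This function is bounded in $\DD_R$ and has length one on the real boundary. On
the semicircle $\log|\psi^L|\le K$ uniformly in $x$ and $L$, by \eqref{upper}
and $|\Phi^{-1}|=|\Phi|$. Hence $\log|\psi^L|\le K\omega$, and a subsequence
converges to some $\psi_+$ as $L\to\infty$.

For $z=iy$, decompose $(0,1)=\bigl((m,1)-m(1,m_-)\bigr)/(1-mm_-)$ at the point
$L$. The second part contributes nothing in the limit. By \eqref{decay} and
\eqref{lower}, $\psi_+(iy)$ lies on the Weyl line and
$\log|\psi_+(iy)|=O(y^{-2\beta})$. Reflection gives $\psi_-$. Since
$m,m_-=O(y^{-\beta})$, condition (F3) holds after $K$ is enlarged. As noted
before \eqref{rate}, the matrix $(\psi_-,\psi_+)$ then has a limit at
$i\infty$. This limit is diagonal and unitary, so constant phases in the
columns achieve (F1).
\end{proof}

\subsection{Dressing with a small phase}

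A phase that is small on a large disc hardly moves the low frequencies,
whatever its size outside the disc. Below $\tilde N=[\tq]_\sigma$, and $N$ or
$\tilde N$ may be infinite.

\begin{proposition}\label{prop:low}
Given $R,K$, $\kappa\ge1$ and $\eps>0$, there is $\delta>0$ with the following
property. If frames of size $(R,K)$ for $q$ and $\tq$ are related by a dressing
with $|\theta|_{1/\delta}\le\delta$, then
\begin{align}
\|S_\kappa(\tq-q)\|_\infty&\le\eps,\label{lowsup}\\
\|\partial_xS_\kappa(\tq-q)\|_2+
\bigl\||S_\kappa\tq|^2-|S_\kappa q|^2\bigr\|_2&\le\eps(N+\tilde N).\label{lowtwo}
\end{align}
\end{proposition}

\begin{proof}
Write $S=S_\kappa$, $P=SQ$ and $U_\kappa=-iz\sigma_3+P$, and likewise for
$\tq$. By lemma~\ref{lem:local}, $|P|$ and $|\tilde P|$ are at most some
$A_\kappa=A_\kappa(R,K)$. Let $k$ be the absolute value of the convolution
kernel of $\partial_xS_{2\kappa}$, and put $\Lambda=4(\|k\|_1+2A_\kappa)$. We
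take $|z|\le\Lambda$, and let constants depend on $R,K,\kappa$.

By lemma~\ref{lem:transport}(b), $\Delta=F-1$ is uniformly small. It is bounded
in $H^{\sigma+1}_\ul$, because $F(x)=\tilde\Phi(x,x')F(x')\Phi(x',x)$. By
interpolation, $\|\Delta\|_\infty+\|\Delta\|_{-\sigma,\ul}\le\eps_1$, where
$\eps_1\to0$ with $\delta$. Applying $S$ to \eqref{gauge}, we find that
$X=\partial_xSF$ satisfies
\be\label{X}
X=\tilde U_\kappa\,SF-SF\,U_\kappa+E,\qquad
E=S(\tilde Q\Delta)-\tilde P\,S\Delta-S(\Delta Q)+(S\Delta)P .
\ee
The commutator $E$ does not change if constants are subtracted from $q$ and
$\tq$. To estimate it at $x$, subtract $p(x)$ and $\tilde p(x)$. The rapid
decay of the kernel of $S$ gives
\[
|E|+|E_x|\le C\eps_1g,\qquad|P_x|+|\tilde P_x|\le Cg,\qquad
g=\av{\cdot}^{-2}*\bigl(\mathfrak h+\tilde{\mathfrak h}+|p_x|+|\tilde p_x|\bigr),
\]
with $\mathfrak h$ as in lemma~\ref{lem:growth}. Here $g\le C$ and
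$\|g\|_2\le C(N+\tilde N)$. Since $X=\partial_xS\Delta=O(\eps_1)$, equation
\eqref{X} gives $\tilde P-P=O(\eps_1)$, which is \eqref{lowsup}.

Let $a=|Sq|^2-|S\tq|^2$, so that $\tilde U_\kappa^2-U_\kappa^2=a$, both squares
being scalar. From \eqref{X},
\begin{align*}
\tilde U_\kappa X-XU_\kappa&=X_x-(\tilde P-P)_x+O(\eps_1g),\\
\tilde U_\kappa X+XU_\kappa&=a\,SF+O(\eps_1g).
\end{align*}
Add these, and set $Y=a-(\tilde P-P)_x$. This matrix does not depend on $z$,
and $|Y|^2=a^2+|\partial_xS(\tq-q)|^2$. We get
\[
-2iz\sigma_3X-Y=X_x-2\tilde PX+a\,S\Delta+O(\eps_1g).
\]
Let $f(x)=\max_{|z|\le\Lambda}|X|$. Since $X_x=\partial_xS_{2\kappa}X$, the
right side is bounded by
\[
b=k*f+2A_\kappa f+C\eps_1|Y|+C\eps_1g .
\]
Setting $z=0$ gives $|Y|\le b$. The maximum that defines $f$ is attained on
$|z|=\Lambda$, and this gives $f\le b/\Lambda$. Thus
\[
b\le\Lambda^{-1}(k*b+2A_\kappa b)+C\eps_1b+C\eps_1g .
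\]
For small $\eps_1$, the operator acting on $b$ on the right is positive and has
norm at most $1/2$ on $L^2$ and on $L^\infty$. As $b$ is bounded, iteration
yields $\|b\|_2\le C\eps_1\|g\|_2$. This proves \eqref{lowtwo}.
\end{proof}

\section{The AKNS hierarchy}
\label{sec:akns}

Let $\Gamma(x,z)$ be the matrix with eigenvalue $1$ on $(1,m_-)^T$ and $-1$ on
$(m,1)^T$, extended to the lower half plane by $\Gamma(\bar z)=\Gamma(z)^*$.
Then $\Gamma_x=[U,\Gamma]$ and $\Gamma^2=1$. These two equations have a unique
formal solution $\sigma_3+\sum_{k\ge1}\Gamma_kz^{-k}$, whose coefficients are
Hermitian differential polynomials in $q,\bar q$. For $q\in C_b^\infty$ it is
the asymptotic expansion of $\Gamma$ in both half planes. The $n$-th flow is
the zero curvature equation $U_t-V_x+[U,V]=0$ with
\be\label{flow}
V=-i\sum_{k=0}^n\Gamma_kz^{n-k},\qquad\text{that is,}\qquad
Q_t=-[\sigma_3,\Gamma_{n+1}],
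\ee
where $\Gamma_0=\sigma_3$. We write it as $q_t=X_n(q)$. The first members are
\[
X_0=-2iq,\quad X_1=q_x,\quad X_2=i\bigl(\tfrac12q_{xx}+|q|^2q\bigr),\quad
X_3=-\tfrac14\bigl(q_{xxx}+6|q|^2q_x\bigr).
\]

We approximate these flows by bounded ones. A \emph{rational phase} is a finite
sum $\theta=\sum_w\theta_w/(z-w)$ that is real on $\R$ and has its poles on the
imaginary axis. Its flow is the zero curvature equation with
\be\label{ratflow}
V=-i\sum_w\frac{\theta_w\Gamma(w)}{z-w},\qquad\text{that is,}\qquad
Q_t=\sum_w\theta_w[\sigma_3,\Gamma(w)] .
\ee
It is defined on any ball of $\|q\|_*$ for which all poles satisfy $|w|>y_0$.
By \eqref{mu} and \eqref{mubound}, $\Gamma(w)$ is a smooth function of $p$ plus
a term of norm $O(N)$ in $H^{\sigma+1}$, and both parts are locally Lipschitz
in $q\in Z^\sigma$. So \eqref{ratflow} is an ordinary differential equation in
$Z^\sigma$ with linear growth. Its solutions exist as long as they stay in that
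ball.

\begin{lemma}\label{lem:flows}
Let $q(t)$ solve \eqref{ratflow} in $Z^\sigma$, with all $|w|>\max(y_0,R)$.
Alternatively, let it solve \eqref{flow} and remain bounded in $C_b^\infty$,
and put $\theta=z^n$. Define $F$ by $F_t=VF$, $F|_{t=0}=1$. For any frame
$\Theta$ of $q(0)$ on $\DD_R$, the pair
$(q(t),F\Theta e^{it\theta\sigma_3})$ is a dressing with phase $t\theta$.
\end{lemma}

\begin{proof}
The relations \eqref{gauge} follow from zero curvature, $\operatorname{tr}V=0$
and $V(\bar z)^*=-V(z)$. Since $F$ is bounded in $x$, it maps Weyl lines to
Weyl lines. The second component of $F_t=VF$ then gives
\be\label{J}
e^{-it\theta}F\binom{m|_{t=0}}{1}=e^{J}\binom{m}{1},\qquad
J=\int_0^t(V_{21}m+V_{22}-i\theta)\,dt' .
\ee
There is a similar formula for the other line. The columns of $\Theta$ lie on
these lines wherever $m$ and $m_-$ are defined in $\DD_R$, by analytic
continuation.

In the rational case, the poles of the integrand in the upper half plane
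cancel, because $\Gamma(m,1)^T=-(m,1)^T$. Also $F\to1$ and $\theta\to0$ at
infinity, and the claim follows.

In the polynomial case $V=-iz^n\Gamma+O(1/z)$, so $J=O(1/z)$ in every closed
sector of the upper half plane. This gives (F1) and boundedness in such a
sector. Choose it so that the two remaining sectors have opening less than
$\pi/n$. In those, $F\Theta e^{it\theta\sigma_3}$ has order at most $n$ and is
bounded at the boundary. It is therefore bounded, by the Phragm\'en-Lindel\"of
principle.
\end{proof}

On a constant vacuum $p$ we have $\Gamma=iU/\lambda$, and both kinds of flow
are explicit. Let $(\theta/\lambda)_-$ be the negative part of the Laurent
series of $\theta/\lambda$ on a circle that encloses $\pm i|p|$ and no pole.
Let $(\theta/\lambda)_+$ be the remainder. The coefficient of $1/z$ is
$\av\theta_{|p|}$, where
\be\label{avg}
\av\theta_a=\frac1\pi\int_0^\pi\theta(ia\cos\alpha)\,d\alpha\in\R .
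\ee
Inserting $\Gamma=iU/\lambda$ in $V$, and using
$U(w)=U(z)+i(z-w)\sigma_3$ in the rational case, we find
\be\label{vacflow}
V=(\theta/\lambda)_+U-i\av\theta_{|p|}\sigma_3,\qquad
p_t=-2i\av\theta_{|p|}\,p .
\ee
For $\theta=z^2-|p|^2/2$ and $\theta=z^3$ these are, up to normalization, the
vacuum operators of \cite{gfz}. The integrand in \eqref{J} becomes
\be\label{j}
J^0(|p|,z)=i\av\theta_{|p|}-i\lambda\,(\theta/\lambda)_- .
\ee
This function is holomorphic for $|z|>A$, imaginary on $\R$ and zero at
infinity. By Cauchy's formula, $|J^0|\le C|\theta|_\rho$ for $|z|\ge2\rho$ when
$\rho\ge2A+1$.

Now let $\tq=q(1)$ come from $q=q(0)$ by a rational flow in $Z^\sigma$. At each
time $\mu$ and $p_x$ tend to zero as $|x|\to\infty$, and they are uniformly
bounded. So the equation for $p$ in \eqref{vacflow} and formula \eqref{j} hold
up to errors that vanish at infinity. Integrating in time,
\be\label{infinity}
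\tilde p-e^{-2i\av\theta_{|p|}}p\to0,\qquad
J(x,iy)-J^0(|p(x)|,iy)\to0\qquad(|x|\to\infty).
\ee

\section{Conserved densities}
\label{sec:densities}

It remains to control the high frequencies. The usual conserved integrals
diverge on $Z^s$, and the vacuum that should be subtracted varies with $x$ and
$t$. We show that its contribution changes by a function holomorphic at
$z=\infty$, which a finite difference in $z$ makes negligible.

Fix $\eta\in(0,1)$ with $2\eta(s-\sigma)\le\gamma$, and an integer $d$ with
$\eta d\ge2|s|+3$. Define real numbers $c_j$ by
\be\label{cj}
\varphi(\xi)=\frac{(i\xi)^d}{\prod_{j=1}^{d+1}(2j-i\xi)}
=\sum_{j=1}^{d+1}\frac{c_j}{2j-i\xi},\qquad\text{so that}\quad
\sum_jc_jj^{-k}=0\quad(1\le k\le d).
\ee
For $\sigma\le r\le s$ and $\kappa\ge1$ put
\be
\mathcal E_r(\kappa;q)=\int_\kappa^\infty y^{2r-1}\|\varphi(D/y)q\|_2^2\,dy .
\ee
This is comparable to
$\int|\xi|^{2r}\min(1,|\xi|/\kappa)^{2d-2r}|\hat q|^2d\xi$. Hence
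\be\label{tail}
c\,[(1-S_\kappa)q]_r^2\le\mathcal E_r(\kappa;q)\le C[q]_r^2,
\ee
and $\mathcal E_s(\kappa;q)\to0$ as $\kappa\to\infty$, uniformly on compact
subsets of $Z^s$.

\begin{proposition}\label{prop:high}
Let $q(t)$, $0\le t\le1$, solve \eqref{ratflow} in $Z^\sigma$, and suppose that
the frames given by lemma~\ref{lem:flows} all have size $(R,K)$. Put $q=q(0)$
and $\tq=q(1)$. There is $\rho_*=\rho_*(R,K)$ such that
\be\label{high}
\mathcal E_{r'}(\kappa;\tq)\le4\,\mathcal E_{r'}(\kappa;q)
+C\kappa^{-\gamma/2}\bigl(1+[q]_r^2+[\tq]_r^2\bigr)
\ee
for $\sigma\le r\le r'\le\min(s,r+\gamma/4)$ and $\kappa\ge\kappa_0$. The
constants $C$ and $\kappa_0$ depend only on $R,K,s$ and a bound for
$|\theta|_{\rho_*}$.
\end{proposition}

\begin{proof}
By lemma~\ref{lem:local}, $A$ and $y_0$ can be fixed in terms of $R,K$ for all
$t$. Let $\rho=\max(R,y_0,4A+2)$, $\rho_*=8\rho$ and
$\mathcal N=1+N^2+\tilde N^2$.

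\emph{Step 1: the vacuum exponents.} By lemma~\ref{lem:growth} and
\eqref{decay}, the superharmonic function
$u=\re\ell_I+C\mathcal N-\log|\Phi_I|$ is nonnegative for $\rho/2<|z|<4\rho$,
$\im z>0$, and $u(i\rho)\le C\mathcal N$. We have
$\tilde\Phi_I=F(x_2)\Phi_IF(x_1)^{-1}$, and $F$ is bounded for $|z|\le2\rho$ by
lemma~\ref{lem:transport}(b). So \eqref{upper} for $\tq$ gives
$\re(\ell_I-\tilde\ell_I)\le u+C\mathcal N$ on $\mathcal A_\rho$.

Exchanging $q$ and $\tq$ and using \eqref{mean}, we bound the mean of
$|\re(\tilde\ell_I-\ell_I)|$ over $\mathcal A_\rho$ by $C\mathcal N$. The
function $\re(\tilde\ell_I-\ell_I)$ is harmonic in the whole annulus and odd
under $z\mapsto\bar z$, so it is $O(\mathcal N)$ on $|z|=3\rho/2$. As
$\tilde\ell_I-\ell_I$ vanishes at infinity, we conclude that
\be\label{ellbound}
|\tilde\ell_I-\ell_I|\le C\mathcal N\qquad(|z|\ge2\rho),
\ee
uniformly in $I$.

\emph{Step 2: a conservation law.} For large $y$ let $y_j=jy$ and
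$m_j=m(x,iy_j)$, and put
\be
e=\sum_{j,k}c_jc_ke_{jk}=\sum_{l\ge1}(-1)^{l-1}|u_l|^2,\qquad
e_{jk}=\frac{m_j\bar m_k}{1+m_j\bar m_k},\qquad u_l=\sum_jc_jm_j^l .
\ee
If $\Psi_j$ solves \eqref{linear} on the line $(m_j,1)^T$, then
$\partial_x\log(\Psi_k^*\Psi_j)=(y_j+y_k)(2e_{jk}-1)$. Apply this to $\Psi_j$
and to $F\Psi_j$. With $J_j=J(x,iy_j)$ from \eqref{J}, we get
\be\label{conslaw}
2(y_j+y_k)\int_I(\tilde e_{jk}-e_{jk})\,dx=
\Bigl[J_j+\bar J_k+\log\frac{1+\tilde m_j\overline{\tilde m_k}}{1+m_j\bar m_k}
\Bigr]_{x_1}^{x_2}.
\ee
A superscript $0$ will mean that $m$ is replaced by $m^0$. The same identity
for a constant field gives $(y_j+y_k)(2e^0_{jk}-1)=-\nu(y_j)-\nu(y_k)$.

Let $f(y)$ be odd, holomorphic and bounded by one for $|y|>2\rho$. Then
$(f(y)+f(y'))/(y+y')$ is a convergent series in the monomials
$y^{-a}y'^{-b}$ with $a,b\ge1$. By \eqref{cj},
\be\label{cancel}
\sum_{j,k}c_jc_k\frac{f(y_j)+f(y_k)}{y_j+y_k}=O(y^{-d}).
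\ee
We use this twice. As $I$ exhausts $\R$, the logarithm in \eqref{conslaw} tends
to zero and $J$ may be replaced by $J^0$, by \eqref{infinity}. Only
$\re J^0(iy)=\frac12(J^0(iy)-J^0(-iy))$ survives the symmetric sum over $j,k$.
Hence $\int_I(\tilde e-e)=O(y^{-d})+o(1)$. Next, $\int_I(\tilde\nu-\nu)$ is the
odd part of $(\tilde\ell_I-\ell_I)(iy)$. So \eqref{ellbound} gives
$\int_I(\tilde e^0-e^0)=O(y^{-d}\mathcal N)$.

With $v_l=u_l-u_l^0$ we can write
\begin{gather*}
e-e^0=\sum_l(-1)^{l-1}|v_l|^2+\sum_jc_j\bigl(g(p,m_j)-g(p,m_j^0)\bigr),\\
g(p,m)=2\re\sum_kc_k\frac{m\bar m^0_k}{1+m\bar m^0_k}.
\end{gather*}
Since $m^0$ is analytic in $1/y$ and vanishes at $y=\infty$, the function $g$
and its derivatives are $O(y^{-d})$ by \eqref{cj}. It has the symmetries
required in lemma~\ref{lem:average}, so the second sum has integral
$O(y^{-d}\mathcal N)$. The same holds for $\tq$. Letting $I$ exhaust $\R$,
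\be\label{almost}
\sum_l(-1)^{l-1}\bigl(\|\tilde v_l\|_2^2-\|v_l\|_2^2\bigr)=O(y^{-d}\mathcal N).
\ee

\emph{Step 3: the leading term.} We claim that for large $y$
\be\label{leading}
\|yv_1+\varphi(D/y)q\|_2+\sum_{l\ge2}\|yv_l\|_2\le Cy^{-r-\gamma/2}[q]_r .
\ee
Let $y_\flat=y^{1-\eta}$ and $q_\flat=S_{y_\flat}q$, and split
$v_l=(u_l(q)-u_l(q_\flat))+(u_l(q_\flat)-u_l^0)$. By the choice of $\eta$,
\[
\Xi:=\|\av{D/y}^\sigma(q-q_\flat)\|_2\le Cy^{-r+\eta(r-\sigma)}[q]_r
\le Cy^{-r+\gamma/2}[q]_r .
\]
For $l=1$, \eqref{diff} shows that the first part equals
$-y^{-1}\varphi(D/y)(q-q_\flat)$ up to $O(y^{-1-2\gamma}\Xi)$ in $L^2$. For
$l\ge2$ its norm is at most $Cl(Cy^{-\gamma})^{l-1}y^{-1}\Xi$. Also
$\|\varphi(D/y)q_\flat\|_2\le Cy^{1-\eta d}N$, because $\varphi$ vanishes to
order $d$ at the origin. All these errors are allowed in \eqref{leading}.

For the second part we rescale by $y_\flat$. The rescaled $q_\flat$ and $p$
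have spectrum in $[-2,2]$ and are bounded in $C_b^\infty$, by \eqref{scaling}.
Their difference, and the derivative of the rescaled $p$, are $O(N)$ in every
$H^k$. Consider \eqref{mu} for these two fields at a large parameter $\hat y$.
As $(\partial_x-2\hat y)^{-1}$ has norm $1/(2\hat y)$ on $H^k$, we have
$\mu=O(N/\hat y)$ in $H^k$. Now solve \eqref{mu} for the term $2\hat y\mu$ and
iterate, inserting the expansions of $m$ and $m^0$ in $C_b^\infty$. This
expands $\mu$ in $L^2$ in the powers $\hat y^{-1},\dots,\hat y^{-d}$, with
coefficients $O(N)$ and remainder $O(\hat y^{-d-1}N)$.

The same then holds for $m^l-(m^0)^l$ when $l\le d$. For $l>d$ its norm is at
most $l(C/\hat y)^lN$. The relevant values are $\hat y=jy^\eta$, and \eqref{cj}
removes the expansion. Scaling back does not increase $L^2$ norms, so
$\sum_l\|u_l(q_\flat)-u_l^0\|_2\le Cy^{-\eta d}N$. This proves \eqref{leading}.

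\emph{Step 4: conclusion.} Insert \eqref{leading}, for $q$ and for $\tq$, in
\eqref{almost}. We obtain
\[
\|\varphi(D/y)\tq\|_2^2\le4\|\varphi(D/y)q\|_2^2
+Cy^{-2r-\gamma}\bigl(1+[q]_r^2+[\tq]_r^2\bigr).
\]
Multiplying by $y^{2r'-1}$ and integrating over $y>\kappa$ gives \eqref{high}.
\end{proof}

\section{AKNS solutions}
\label{sec:solutions}

Let $\mathcal H$ be the additive group of entire functions that are real on
$\R$, with the topology of locally uniform convergence. The Taylor coefficients
of $\theta\in\mathcal H$ are the times of the hierarchy.

\begin{theorem}
For every $s>-1/2$ there is a jointly continuous group action
$\mathcal H\times Z^s\to Z^s$, $(\theta,q)\mapsto q^\theta$. The actions for
different $s$ agree, and they have the following properties.
\begin{itemize}
\item[(i)] If $q\in Z^\infty$ and $n\ge0$, then $q(t)=q^{tz^n}$ solves
$q_t=X_n(q)$ for all $t\in\R$. On any compact time interval containing $0$, it
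is the only solution bounded in $C_b^\infty$ with this initial value. Thus
$(t,q)\mapsto q^{tz^n}$ is the unique continuous extension of the $n$-th flow
to $\R\times Z^s$.
\item[(ii)] For $q\in Z^s$, the function $p^\theta=S_1q^\theta$ satisfies
$|p^\theta|^2-|p|^2\in L^2$, and $p^\theta-e^{-2i\av\theta_{|p|}}p\to0$ as
$|x|\to\infty$. In particular, if $q$ has boundary values $q_\pm$, then
$q^\theta$ has the boundary values
\be
q_\pm\exp\Bigl(-\frac{2i}\pi\int_0^\pi\theta\bigl(i|q_\pm|\cos\alpha\bigr)\,d\alpha\Bigr).
\ee
\end{itemize}
The range of $s$ is sharp. For $n\ge2$ and $s\le-1/2$, the $n$-th flow on
$\R\times Z^\infty$ is discontinuous at $(0,0)$ for the norm of $Z^s$.
\end{theorem}

\begin{proof}
\emph{Uniform bounds.} Let $\mathcal Q\subset Z^s$ be compact. Let $\theta_k$
be rational phases whose poles tend to infinity and which are locally uniformly
bounded; all statements below are for large $k$. By
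proposition~\ref{prop:frame}, the fields in $\mathcal Q$ have frames of a
common size. By lemmas~\ref{lem:flows} and \ref{lem:transport}(a), the flow of
$\theta_k$ carries them to frames of one size $(R,K)$, for as long as it is
defined within $0\le t\le1$. Let $B=B(R,K)$ be given by lemma~\ref{lem:local}.
For large $k$ the flow is defined on the ball $\|q\|_*<2B$, and that lemma
keeps it in $\|q\|_*\le B$. So it exists up to $t=1$. We call its final value
$q^{\theta_k}$.

Divide $[0,1]$ into $L$ equal steps, each a dressing with phase $\theta_k/L$.
Let $q,\tq$ be the ends of one step, and assume $|\theta_k/L|_{\rho_*}\le1$.
By \eqref{tail} and \eqref{high} with $r=r'=\sigma$, we can fix $\kappa$ so
that
\[
[(1-S_\kappa)\tq]_\sigma\le C(1+N)+\tfrac14\tilde N .
\]
If $L$ is large, independently of $k$ and of the point of $\mathcal Q$, then
\eqref{lowtwo} gives $[S_\kappa\tq]_\sigma\le N+\frac14(N+\tilde N)$. As
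$\tilde N$ is finite, $\tilde N\le C(1+N)$. After $L$ steps we have a uniform
bound for $[q^{\theta_k}]_\sigma$. A further subdivision and \eqref{lowtwo}
with $\kappa=1$ bound $|S_1q^{\theta_k}|^2-|p|^2$ in $L^2$.

Finitely many applications of \eqref{high}, each raising $r$ by at most
$\gamma/4$, now bound $[q^{\theta_k}]_s$. One more, with $r=r'=s$, gives
\be\label{equi}
\lim_{\kappa\to\infty}\ \sup_k\ \sup_{q\in\mathcal Q}\
[(1-S_\kappa)q^{\theta_k}]_s=0 .
\ee
These estimates are also uniform over the phases $t\theta_k$ with $t$ bounded.

\emph{The action.} Take two such sequences with $\theta_k-\theta_k'\to0$
locally uniformly. Then $q^{\theta_k}$ is a dressing of $q^{\theta_k'}$ with
phase $\theta_k-\theta_k'$. Proposition~\ref{prop:low} controls the frequencies
below any fixed $\kappa$, and \eqref{equi} controls the rest. Hence
\be\label{cauchy}
\sup_{q\in\mathcal Q}\|q^{\theta_k}-q^{\theta_k'}\|_{Z^s}\to0 .
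\ee
The rational phases
\be\label{approx}
\theta_{n,\kappa}(z)=z^n\prod_{j=1}^{n+1}\Bigl(1+\frac{z^2}{j^2\kappa^2}\Bigr)^{-1}
\ee
tend to $z^n$ as $\kappa\to\infty$. So every $\theta\in\mathcal H$ is the limit
of a sequence $\theta_k$ as above. By \eqref{cauchy}, applied to pairs of
subsequences, $q^{\theta_k}$ converges in $Z^s$ uniformly on $\mathcal Q$. The
limit $q^\theta$ depends neither on the sequence nor on $s$.

Each map $q\mapsto q^{\theta_k}$ is continuous from $\mathcal Q$ to $Z^\sigma$,
hence to $Z^s$ by \eqref{equi}. So the limit is continuous on $\mathcal Q$. A
diagonal choice of rational approximations in \eqref{cauchy} shows that
$q^\theta$ is continuous in $\theta$, uniformly on $\mathcal Q$. This proves
joint continuity.

For the group law let $\theta_k\to\theta$ and $\theta_k'\to\theta'$. The
sequence $q^{\theta_k}$ is precompact, so
$(q^{\theta_k})^{\theta_k'}\to(q^\theta)^{\theta'}$. The fields
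$(q^{\theta_k})^{\theta_k'}$ and $q^{\theta_k+\theta_k'}$ inherit frames of
bounded size from one frame of $q$. They are related by a dressing with phase
zero whose singular points tend to infinity. By \eqref{lowsup} their limits
agree. Property (ii) follows from \eqref{infinity}, the uniform convergence of
$S_1q^{\theta_k}$, and Fatou's lemma.

\emph{The equations of motion.} The residues $\theta_w$ of \eqref{approx} are
$O(\kappa^{n+1})$. The residue theorem gives
$\sum_w\theta_ww^{-k}=-\delta_{k,n+1}$ for $1\le k\le n+1$. By the asymptotic
expansion of $\Gamma$,
\[
\sum_w\theta_w[\sigma_3,\Gamma(w)]=-[\sigma_3,\Gamma_{n+1}]+O(1/\kappa)
\]
uniformly on bounded subsets of $C_b^\infty$. For $q\in Z^\infty$ the rational
flows converge in every $Z^s$, with bounds that are locally uniform in $t$.
Passing to the limit in the integrated form of \eqref{ratflow} shows that
$q^{tz^n}$ solves \eqref{flow}.

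Let $q(t)$ be any solution bounded in $C_b^\infty$ with the same initial value.
By lemmas~\ref{lem:flows} and \ref{lem:transport}(a) it has a frame, and it is
a dressing of $q^{t\theta_{n,\kappa}}$ with phase $t(z^n-\theta_{n,\kappa})$.
This phase tends to zero, so \eqref{lowsup} gives $q(t)=q^{tz^n}$. This proves
(i).

\emph{Sharpness.} We adapt the argument given for NLS and mKdV in \cite{hgkv},
which exploits that $\int q$ is not conserved. The soliton
$q=2\zeta_2e^{-2i\zeta_1x}\sech(2\zeta_2x)$ with eigenvalue
$\zeta=\zeta_1+i\zeta_2$ satisfies $X_n(q)=aq_x-2ibq$, where $a,b\in\R$ are
defined by $\zeta^n=a\zeta+b$ \cite{akns}. For $n\ge2$ we can choose $\zeta$
with $\zeta^{n-1}\notin\R$. Then $b\ne0$, and $\int X_n(q)=-2ib\int q\ne0$.

The linear term of $X_n$ is a derivative and the others are at least cubic, so
$\int X_n$ is continuous for the $H^\infty$ topology. Subtracting a wide flat
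bump from the soliton, we get a Schwartz function $f$ with $\int f=0$ and
$\int X_n(f)\ne0$. Since $\int X_n(\eps f)$ is a polynomial in $\eps$, it is
nonzero for all small $\eps>0$.

Let $q(t)$ be the solution with initial value $\eps f$. Its boundary values
vanish by (ii). The identity
$\partial_t|q|^2=-2\partial_x(\Gamma_{n+1})_{11}$ then shows that $\|q(t)\|_2$
is constant, so $q\in C(\R;H^\infty)$. The nonlinear part of $X_n(q)$ is thus
continuous in $L^1$. By Duhamel's formula $\hat q(t,\xi)$ is continuous in
$\xi$, and $\hat q(t_0,0)\ne0$ for some $t_0>0$.

The rescaled solutions $Lq(Lx,L^nt)$ have Fourier transforms
$\hat q(L^nt,\xi/L)$. Because $\hat f(0)=0$, their initial values are $O(\eps)$
in $Z^{-1/2}$, and tend to zero in $Z^s$ for $s<-1/2$ as $L\to\infty$. At the
times $t_0/L^n\to0$ the Fourier transforms tend pointwise to
$\hat q(t_0,0)\ne0$. By Fatou's lemma, $[\,\cdot\,]_s$ stays away from zero if
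$s<-1/2$, and tends to infinity if $s=-1/2$. As $\eps$ is arbitrarily small,
continuity fails in both cases.
\end{proof}

The traditional form of the boundary condition is also preserved. Let
$s\ge n\ge1$ and $q(0)-q_0\in H^s$ for a constant $q_0$. By density,
$q_t=X_n(q)$ holds in distributions. By \eqref{vacflow},
$X_n(q)+2i\av{z^n}_{|q|}q$ is a sum of terms that each contain a derivative,
and these lie in $L^2$. The proof of (ii) bounds $|q(t)|^2-|q_0|^2$ in $L^2$,
locally uniformly in $t$, and $\av{z^n}_{|q|}$ is a polynomial in $|q|^2$.
Integrating in time, we obtain
\be
q(t)-e^{-2it\av{z^n}_{|q_0|}}q_0\in H^s\qquad\text{for all }t\in\R .
\ee

\section{Conclusions}
\label{sec:conclusions}

In \cite{gfz} the dressing method produced the one- and two-vertex solutions
over a constant vacuum. In the focusing case we have extended it to all initial
data in $Z^s$ with $s>-1/2$, and to all positive flows at once. The flows are
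global, commute and depend continuously on the data. Each boundary value
rotates at the rate given by \eqref{avg}, independently of the other one. The
threshold $-1/2$ cannot be attained or lowered.

Below the classical regularity, our solutions are unique as limits of smooth
ones; we do not claim uniqueness among all weak solutions. For NLS in $Z^1$,
the theorem of \cite{ath} gives in addition Lipschitz dependence and explicit
growth rates. The periodic and almost periodic backgrounds admitted in
\cite{kwxz} lie outside $Z^s$. Lemmas~\ref{lem:local} and \ref{lem:transport}
assume nothing about the field at infinity, so a first step toward rough
perturbations of those backgrounds would be to construct frames for them.

\end{document}
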